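\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Image}{Im}

\begin{document}

\begin{center}
{\bf\large On the critical line zeros of cusp form $L$-functions:\\
a short proof by averaging over hyperbolic discs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf \S 1. Introduction. Formulation of the result}
\end{center}

According to the Riemann hypothesis, every non-trivial zero of
$\zeta(s)$ has real part $\frac12$. A.~Selberg~\cite{Sel42} proved this
in 1942 for a positive proportion of the zeros, by counting the sign
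changes of a mollified real function. Much larger proportions have since
come from Levinson's method~\cite{Lev} and, in 2026, from the pair
correlation of zeros (see~\cite{AF}, \cite{Lam}).

Selberg's theorem was carried over to degree two by
J.L.~Hafner~\cite{Haf1}, \cite{Haf2}, who treated cusp forms for the full
modular group. I.S.~Rezvyakova~\cite{Rez} then proved it for holomorphic
forms of any weight, level and character. For forms with trivial
character, Levinson's method gives explicit proportions
(see~\cite{Ber}, \cite{AT}, \cite{CFKLT}). All these proofs contain two
long computations. One is the treatment of the diagonal terms of a
mollified mean square by means of the Rankin--Selberg convolution. The
other is an estimate of shifted convolution sums, uniform in several
parameters, by the circle method or by a spectral expansion. The purpose
of this note is to prove Rezvyakova's theorem without either computation.

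Let $k\ge1$ and $D\ge1$ be integers, let $\chi$ be a character modulo $D$,
and let
$$
f(z)=\sum_{n=1}^{\infty}a(n)e^{2\pi inz}\in S_k(\Gamma_0(D),\chi),
\qquad a(1)=1,
$$
be a cusp form which is an eigenfunction of every Hecke operator $T_n$,
$n\ge1$. Put
$$
r(n)=a(n)n^{\frac{1-k}{2}},\qquad
L(s)=L_f(s)=\sum_{n=1}^{\infty}\frac{r(n)}{n^s}.
$$
Write $N_0(T)$ for the number of $t\in(0,T]$ such that $L(s)$ has a zero
of odd order at $s=\frac12+it$.

\begin{theorem}[Rezvyakova]\label{th1}
There is a constant $c=c(f)>0$ such that $N_0(T)\ge cT\ln T$ for all
sufficiently large $T$.
\end{theorem}

The total number of non-trivial zeros with ordinates in $(0,T]$ is
$O(T\ln T)$, which gives

\begin{corollary}
The critical line contains a positive proportion of the non-trivial zeros
of $L_f(s)$.
\end{corollary}

It is enough to consider newforms. Indeed, by the theory of
newforms~\cite{Li}, $f(z)$ is a linear combination of functions $f_0(dz)$,
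$d\mid D$, for a single newform $f_0$. So $L_f$ is the product of
$L_{f_0}$ and a non-zero Dirichlet polynomial, and by Jensen's formula the
latter has $O(T)$ zeros with $|s|\le T+1$. From now on $f$ is a newform.

Besides Stirling's formula and the estimates of Chebyshev and Mertens, we
quote four classical facts. We write $z=x+iy$ for a point of the upper
half-plane $\bbH$, and $d\mu=y^{-2}dx\,dy$.

\begin{itemize}
\item[(A)] (Hecke theory, see~\cite{Iw1}, chapters 5--7.) The function
$r(n)$ is multiplicative, and $f^*(z)=y^{k/2}f(z)$ is bounded on $\bbH$.
The function
$$
\Lambda(s)=\Bigl(\frac{\sqrt D}{2\pi}\Bigr)^{s+\frac{k-1}2}
\Gamma\Bigl(s+\frac{k-1}2\Bigr)L(s)
$$
is entire and bounded in vertical strips, and
$\Lambda(s)=\theta\,\overline{\Lambda(1-\bar s)}$ with $|\theta|=1$. By
the Phragm\'en--Lindel\"of principle, $L(\sigma+it)\ll t^{2/3}$ for
$\frac12\le\sigma\le2$, $t\ge1$.

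\item[(B)] (\cite{Del}, \cite{DS}.) One has $|r(n)|\le\tau(n)$, where
$\tau$ is the divisor function.

\item[(C)] (The mean value theorem, see~\cite{MV}.) If $\xi$ runs over
real numbers at mutual distances at least $\Delta$, and
$\sum|b_\xi|<\infty$, then for every interval $J$
$$
\int_J\Bigl|\sum_\xi b_\xi e^{2\pi i\xi x}\Bigr|^2dx
\ll(|J|+\Delta^{-1})\sum_\xi|b_\xi|^2 .
$$

\item[(D)] (The spectral gap~\cite{Sel65}; see also~\cite{Iw2}, chapters
1, 7, 11.) Let $\Gamma_M$ be the principal congruence subgroup of level
$M$. On the functions of mean zero in $L^2(\Gamma_M\backslash\bbH,d\mu)$
the spectrum of the Laplacian lies in $[\frac3{16},\infty)$, so it
consists of numbers $s(1-s)$ with $\frac12\le\Real s\le\frac34$. The
operator $\cA$ of averaging over hyperbolic discs of a given radius is a
function of the Laplacian, with value $(\cA y^s)(i)$ at $s(1-s)$. Thus its
norm on the functions of mean zero is at most
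$$
\sup_{1/2\le\Real s\le3/4}|(\cA y^s)(i)| .
$$
\end{itemize}

Fact (D), which is not used in~\cite{Rez}, takes the place of the circle
method and the Voronoi formula. The value $\frac3{16}$ is unimportant:
with a shorter mollifier, any gap independent of $M$ would serve. We make
no attempt to obtain a good value of $c$.

The detection of sign changes below is Selberg's, in the Fourier transform
version of Titchmarsh (\cite{Tit}, chapter X), which is also the one used
in~\cite{Rez}. It leads to the mean square of a modular form of large
level along a ray close to the real axis. The new step is to thicken this
ray into large hyperbolic discs, which is allowed because only upper
bounds are needed. For discs with high centres, (C) leaves only the
diagonal terms. By (D), the average over a disc hardly depends on the
centre, so the bound passes to the remaining discs. No main term has to be
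evaluated, and for this reason a crude bound for an absolutely convergent
Euler product suffices for the diagonal.

The use of (D) for disc averages is familiar from the hyperbolic lattice
point problem (\cite{Iw2}, chapter 12). Spectral theory was applied to the
mean square of $L_f$ by Good~\cite{Good}, and equidistribution to upper
bounds for periods by Venkatesh~\cite{Ven}. The coefficients $\alpha(\nu)$
of the mollifier are those of~\cite{Rez}, with the small primes retained.
The smooth cut-off and its Fourier inversion are borrowed from the sieve
estimates of Green and Tao (\cite{GT}, appendix D).

\begin{center}
{\bf \S 2. The main estimates and auxiliary lemmas}
\end{center}

Let $T$ be large, and put
$$
X=T^{1/50},\qquad \eps=\frac1{\ln X}.
$$
Fix a smooth function $g\colon\bbR\to[0,1]$ supported in $[-1,1]$, with
$g(0)=1$. Implied constants depend only on $f$ and $g$. Define
$\alpha(\nu)$, $\beta(\nu)$ and the mollifier $\varphi(s)$ by
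$$
\sum_{\nu=1}^\infty\frac{\alpha(\nu)}{\nu^s}
=\prod_p\Bigl(1-\frac{r(p)}{2p^s}\Bigr),\qquad
\beta(\nu)=\alpha(\nu)g(\eps\ln\nu),\qquad
\varphi(s)=\sum_{\nu\le X}\frac{\beta(\nu)}{\nu^s}.
$$
Then $\beta(1)=1$, $\beta(\nu)=0$ for $\nu>X$, and
$|\beta(\nu)|\le|\alpha(\nu)|\le1$ by (B). For $1/T\le\delta\le2/T$ and
$h>0$ let
\begin{gather*}
\fF_\delta(t)=\theta^{-1/2}\Bigl(\frac{\sin\delta}{\sqrt D}\Bigr)^{k/2}
e^{(\frac\pi2-\delta)t}\,\Lambda(\tfrac12+it)\,|\varphi(\tfrac12+it)|^2,\\
\fF_{\delta,h}(t)=\frac1h\int_t^{t+h}\fF_\delta(u)\,du .
\end{gather*}
By (A), $\fF_\delta$ is real, and it can change sign only at a zero of odd
order of $L(\frac12+it)$. We write $\|\cdot\|$ for the norm in $L^2(\bbR)$
and $\langle\,\cdot\,\rangle=T\int_{1/T}^{2/T}(\,\cdot\,)\,d\delta$ for
the average over $\delta$.

\begin{theorem}\label{th2}
Uniformly for $1/T\le\delta\le2/T$ and $\eps\le h\le1$,
$$
\text{a) }\int_T^{2T}|\fF_\delta(t)|\,dt\gg T^{1/2},\qquad
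\text{b) }\bigl\langle\|\fF_\delta\|^2\bigr\rangle\ll1,\qquad
\text{c) }\bigl\langle\|\fF_{\delta,h}\|^2\bigr\rangle\ll(\eps/h)^{1/2}.
$$
\end{theorem}

\begin{proof}[Deduction of theorem~\ref{th1}]
Let $E$ be the set of $t\in(T-h,2T)$ for which $(t,t+h)$ contains the
ordinate of a zero of odd order on the critical line. Its measure is at
most $hN_0(3T)$. The function $I(t)=h^{-1}\int_t^{t+h}|\fF_\delta(u)|\,du$
satisfies $\|I\|\le\|\fF_\delta\|$, and it equals $|\fF_{\delta,h}(t)|$ on
$(T-h,2T)\setminus E$. By Cauchy's inequality,
$$
\int_T^{2T}|\fF_\delta(t)|\,dt\le\int_{T-h}^{2T}I(t)\,dt
\le(2T)^{1/2}\|\fF_{\delta,h}\|+\bigl(hN_0(3T)\bigr)^{1/2}\|\fF_\delta\| .
$$
Square this, average over $\delta$ and apply theorem~\ref{th2}:
$$
T\ll T(\eps/h)^{1/2}+hN_0(3T).
$$
If $h=K\eps$ with a sufficiently large constant $K$, the first term on the
right can be absorbed. Hence $N_0(3T)\gg T/\eps\gg T\ln T$.
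\end{proof}

Statements b) and c) will follow from properties of the function
\begin{equation}\label{eqF}
F(z)=\sum_{\nu_1,\nu_2\le X}
\frac{\beta(\nu_1)\overline{\beta(\nu_2)}}{\sqrt{\nu_1\nu_2}}\,
f^*\Bigl(\frac{\nu_1z}{\nu_2}\Bigr)
=\sum_\xi\lambda(\xi)(\xi y)^{k/2}e^{2\pi i\xi z}.
\end{equation}
Here $\xi$ runs over the positive fractions with denominator at most $X$,
and
$$
\lambda(\xi)=\sum_{n\nu_1/\nu_2=\xi}
\frac{r(n)\beta(\nu_1)\overline{\beta(\nu_2)}}{\sqrt{n\nu_1\nu_2}} .
$$
Put $Q=50\sqrt D\,T$. The set
$$
B(w)=\{z\in\bbH:\ |z-w|^2\le Q\Image z\,\Image w\}
$$
is the hyperbolic disc with centre $w$ and area $\pi Q$. Define
$$
(\cA\psi)(w)=\frac1{\pi Q}\int_{B(w)}\psi\,d\mu,\qquad
A(v)=\int_0^1\bigl(\cA|F|^2\bigr)(x+ie^v)\,dx .
$$

The first lemma concerns discs with high centres. The second says that for
the remaining discs $A(v)$ is nearly constant. The two ranges overlap.

\begin{lemma}\label{l1}
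We have $\displaystyle\int_{2\ln X}^{\infty}A(v)\,dv\ll1$.
\end{lemma}

\begin{lemma}\label{l2}
There is a number $\kappa=\kappa(T)$ such that
$\displaystyle\int_0^{3\ln X}|A(v)-\kappa|\,dv\ll X^{-1}$.
\end{lemma}

The proof of lemma~\ref{l1} needs the following substitute for the
estimate of Selberg sums.

\begin{lemma}\label{l3}
We have $\displaystyle S:=\sum_\xi|\lambda(\xi)|^2\xi^{-2\eps}\ll1$.
\end{lemma}

\begin{center}
{\bf \S 3. Proof of theorem~\ref{th2}}
\end{center}

\begin{proof}[Proof of a)]
By Stirling's formula,
$|\fF_\delta(t)|\gg T^{-1/2}|(L\varphi^2)(\frac12+it)|$ for $T\le t\le2T$.
Apply Cauchy's theorem to $L\varphi^2$ in the rectangle
$\frac12\le\Real s\le2$, $T\le\Image s\le2T$. On the horizontal sides
$L\varphi^2\ll T^{2/3}X$. On the right side $L\varphi^2$ is a Dirichlet
series with first term $1$, majorized by that of $\zeta^4(s)$, and we
integrate it termwise. This gives
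$$
\int_T^{2T}(L\varphi^2)(\tfrac12+it)\,dt=T+O(T^{2/3}X),
$$
and a) follows.
\end{proof}

\begin{proof}[Proof of b) and c)]
Put $\omega_\delta=D^{-1/2}e^{i(\pi-\delta)}$. For $\Real s>\frac12$,
termwise integration gives
$$
\int_0^\infty f^*(u\omega_\delta)\,u^s\,\frac{du}u
=\Bigl(\frac{\sin\delta}{\sqrt D}\Bigr)^{k/2}
e^{-i(\frac\pi2-\delta)(s+\frac k2)}\Lambda(\tfrac12+s).
$$
As $f^*$ decays exponentially at the cusps $0$ and $\infty$, the integral
is entire and the identity holds for all $s$. Take $s=it$. Replacing
$f^*(z)$ by $f^*(\nu_1z/\nu_2)$ multiplies the integral by
$(\nu_1/\nu_2)^{-it}$. Hence, up to a factor of modulus $1$ independent of
$t$, the function $\fF_\delta(t)$ equals
$$
\int_{-\infty}^{\infty}F(e^v\omega_\delta)\,e^{ivt}\,dv .
$$
For $\fF_{\delta,h}$ the integrand acquires the factor
$(e^{ivh}-1)/(ivh)$. Since $\fF_\delta$ is real, $|F(e^v\omega_\delta)|$
is even in $v$. With $G(v)=\langle|F(e^v\omega_\delta)|^2\rangle$,
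Plancherel's theorem therefore yields
\begin{equation}\label{eqPl}
\bigl\langle\|\fF_\delta\|^2\bigr\rangle\ll\int_0^\infty G(v)\,dv,\qquad
\bigl\langle\|\fF_{\delta,h}\|^2\bigr\rangle
\ll\int_0^\infty G(v)\min\Bigl(1,\frac1{h^2v^2}\Bigr)dv .
\end{equation}

We now pass from rays to discs. Let $z=e^v\omega_\delta$ with $v\ge0$, and
let $w=x+ie^{v'}$ with $0\le x\le1$ and $v\le v'\le v+1$. Then
$$
|z-w|\le5e^v,\qquad \Image z\,\Image w\ge\frac{e^{2v}}{2\sqrt D\,T},
$$
so that $z\in B(w)$. In the coordinates $v,\delta$ we have
$d\mu=dv\,d\delta/\sin^2\delta$. Changing the order of integration, we get
for every $V>0$
\begin{equation}\label{eqGA}
\int_0^{V+1}A(v')\,dv'\ge\frac1{\pi Q}\int_0^V\!\int_{1/T}^{2/T}
|F(e^v\omega_\delta)|^2\,\frac{d\delta\,dv}{\sin^2\delta}
\gg\int_0^VG(v)\,dv .
\end{equation}

On the overlap of their ranges, lemmas~\ref{l1} and~\ref{l2} give
$$
|\kappa|\ln X\le\int_{2\ln X}^{3\ln X}\bigl(A(v)+|A(v)-\kappa|\bigr)dv\ll1,
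$$
that is, $\kappa\ll\eps$. By lemma~\ref{l2} again,
$\int_0^VA(v)\,dv\ll\eps V+X^{-1}\ll\eps V$ for $1\le V\le3\ln X$. Adding
lemma~\ref{l1}, we also obtain $\int_0^\infty A(v)\,dv\ll1$. So
(\ref{eqGA}) shows that
\begin{equation}\label{eqG}
\int_0^VG(v)\,dv\ll\min(1,\eps V)\qquad\text{for all }V\ge1 .
\end{equation}
Statement b) follows from (\ref{eqPl}) and (\ref{eqG}). For c), split the
last integral in (\ref{eqPl}) at $V=(\eps h)^{-1/2}\ge1$. By (\ref{eqG})
it is
$$
\ll\eps V+(hV)^{-2}=(\eps/h)^{1/2}+\eps/h\le2(\eps/h)^{1/2},
$$
as required.
\end{proof}

\begin{center}
{\bf \S 4. Proof of lemmas~\ref{l1} and~\ref{l2}: averages over discs}
\end{center}

If $x+iy\in B(x_0+iy_0)$, then $(x-x_0)^2+(y-y_0)^2\le Qyy_0$, and
therefore
\begin{equation}\label{eqB}
|x-x_0|\le\sqrt{Qyy_0},\qquad \frac{y_0}{2Q}\le y\le2Qy_0 .
\end{equation}

\begin{proof}[Proof of lemma~\ref{l1}]
Let $y_0=e^v\ge X^2$ and $y\ge y_0/(2Q)$. The interval for $x$ in
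(\ref{eqB}) has length $2\sqrt{Qyy_0}\ge X^2$, while distinct frequencies
$\xi$ in (\ref{eqF}) differ by at least $X^{-2}$. By (C), the integral of
$|F(x+iy)|^2$ over this interval is $\ll\sqrt{Qyy_0}\,P(y)$, where
$$
P(y)=\sum_\xi|\lambda(\xi)|^2(\xi y)^ke^{-4\pi\xi y}.
$$
Consequently
$$
A(v)\ll\int_{y_0/(2Q)}^\infty\Bigl(\frac{y_0}{Qy}\Bigr)^{1/2}P(y)\,\frac{dy}y .
$$
Integrate with respect to $dv=dy_0/y_0$ and change the order of
integration. Only $y\ge1/Q$ occur, and for each $y$ the integral of
$(y_0/(Qy))^{1/2}$ over $y_0\le2Qy$ is at most $2\sqrt2$. Thus
$$
\int_{2\ln X}^\infty A(v)\,dv\ll\int_{1/Q}^\infty P(y)\,\frac{dy}y
\le\int_0^\infty(Qy)^{2\eps}P(y)\,\frac{dy}y
=Q^{2\eps}\,\frac{\Gamma(k+2\eps)}{(4\pi)^{k+2\eps}}\,S .
$$
Since $Q^{2\eps}\ll1$, it remains to apply lemma~\ref{l3}.
\end{proof}

\begin{proof}[Proof of lemma~\ref{l2}]
By (\ref{eqF}), $|F|^2$ is a linear combination, with coefficients of
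modulus at most $1$, of at most $X^4$ functions
$$
\psi(z)=f^*\Bigl(\frac{\nu_1z}{\nu_2}\Bigr)
\overline{f^*\Bigl(\frac{\nu_3z}{\nu_4}\Bigr)},\qquad\nu_j\le X .
$$
Let $R$ be the rectangle $0<x<1$, $1<y<X^3$. It suffices to find for each
$\psi$ a number $\kappa_\psi$ such that
\begin{equation}\label{eqpsi}
\iint_R|\cA\psi-\kappa_\psi|\,\frac{dx\,dy}y\ll X^{-5}.
\end{equation}

Put $M=D\nu_1\nu_2\nu_3\nu_4$. Let
$\gamma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\Gamma_M$,
and let $q$ be $\nu_1/\nu_2$ or $\nu_3/\nu_4$. Then
$q\cdot\gamma z=\gamma'(qz)$, where
$\gamma'=\bigl(\begin{smallmatrix}a&qb\\c/q&d\end{smallmatrix}\bigr)\in\Gamma_0(D)$,
and $\chi(d)=1$. Hence
$$
f^*(q\cdot\gamma z)=\Bigl(\frac{cz+d}{|cz+d|}\Bigr)^kf^*(qz),
$$
and $\psi$ is invariant under $\Gamma_M$. Let $\kappa_\psi$ be its mean
value on $\Gamma_M\backslash\bbH$, and let $\|\cdot\|_M$ be the norm in
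$L^2(\Gamma_M\backslash\bbH,d\mu)$. The quotient has area
$\ll M^3\ll X^{12}$, and $\psi\ll1$ by (A). So
$\|\psi-\kappa_\psi\|_M\ll X^6$.

For $\frac12\le\Real s\le\frac34$, the inequalities (\ref{eqB}) give
$$
|(\cA y^s)(i)|\ll\frac1Q\int_{1/(2Q)}^{2Q}\sqrt{Qy}\,
\bigl(y^{1/2}+y^{3/4}\bigr)\frac{dy}{y^2}\ll Q^{-1/4}.
$$
As $\cA$ preserves constants, (D) now shows that
$\|\cA\psi-\kappa_\psi\|_M\ll X^6T^{-1/4}$. No two points of $R$ are
equivalent under $\mathrm{SL}_2(\bbZ)$. By Cauchy's inequality, the left
side of (\ref{eqpsi}) is therefore at most
$$
\Bigl(\iint_Rdx\,dy\Bigr)^{1/2}\|\cA\psi-\kappa_\psi\|_M
\ll X^{15/2}\,T^{-1/4}=X^{-5},
$$
because $T=X^{50}$.
\end{proof}

\begin{center}
{\bf \S 5. Proof of lemma~\ref{l3}: the Selberg sum}
\end{center}

\begin{proof}
Open the square in $S$. The resulting series converges absolutely, since
the $\nu$'s take finitely many values and
$\sum|r(n)|^2n^{-1-2\eps}<\infty$. The condition of summation
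$n\nu_1/\nu_2=n'\nu_1'/\nu_2'$ is the same as
$n\nu_1\nu_2'=n'\nu_1'\nu_2$. Grouping the terms by the common value $l$
of these two products, we find
$$
S=\sum_{l=1}^\infty\frac{|\rho(l)|^2}{l^{1+2\eps}},\qquad
\rho(l)=\sum_{n\nu_1\nu_2=l}r(n)\beta(\nu_1)\beta(\nu_2)\nu_2^{2\eps}.
$$
By Fourier inversion,
$$
g(x)=\int_\bbR g_1(u)e^{iux}du,\qquad
g(x)e^{2x}=\int_\bbR g_2(u)e^{iux}du,
$$
where $g_1$ and $g_2$ are fixed functions decreasing faster than any power
of $|u|$. Taking $x=\eps\ln\nu_j$ and writing ${\bf u}=(u_1,u_2)$, we get
\begin{gather*}
\rho(l)=\int_{\bbR^2}g_1(u_1)g_2(u_2)\rho_{\bf u}(l)\,d{\bf u},\\
\rho_{\bf u}(l)=\sum_{n\nu_1\nu_2=l}r(n)\alpha(\nu_1)\alpha(\nu_2)\,
\nu_1^{i\eps u_1}\nu_2^{i\eps u_2}.
\end{gather*}

The function $\rho_{\bf u}$ is multiplicative. Put $U=1+|u_1|+|u_2|$. By
(B) we have $|\rho_{\bf u}(p^j)|\le4(j+1)$ and
$$
|\rho_{\bf u}(p)|=\frac{|r(p)|}2\,\bigl|2-p^{i\eps u_1}-p^{i\eps u_2}\bigr|
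\le\min(4,\eps U\ln p).
$$
The estimates of Chebyshev and Mertens now give
\begin{align*}
\sum_p\frac{|\rho_{\bf u}(p)|^2}{p^{1+2\eps}}
&\le\eps^2U^2\sum_{p\le X^{1/U}}\frac{\ln^2p}p
+\sum_{X^{1/U}<p\le X}\frac{16}p
+16\eps\sum_{p>X}\frac{\ln p}{p^{1+2\eps}}\\
&\le16\ln U+O(1).
\end{align*}
(This remains true if $X^{1/U}<2$, for then $\ln\ln X\le\ln U$.) The
corresponding sum over the prime powers $p^j$ with $j\ge2$ is $O(1)$.
Hence, by the Euler product,
$$
\sum_{l=1}^\infty\frac{|\rho_{\bf u}(l)|^2}{l^{1+2\eps}}
\le\exp\Bigl(\sum_p\sum_{j\ge1}\frac{|\rho_{\bf u}(p^j)|^2}{p^{j(1+2\eps)}}\Bigr)
\ll U^{16}.
$$
Finally, by Minkowski's inequality,
$$
S^{1/2}\ll\int_{\bbR^2}|g_1(u_1)g_2(u_2)|\,(1+|u_1|+|u_2|)^8\,d{\bf u}\ll1 .
$$
This proves lemma~\ref{l3}, and with it theorems~\ref{th2} and~\ref{th1}.
\end{proof}

\end{document}
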